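# A Short Proof That Extending Upward Planar Drawings Is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an upward planar drawing of a directed acyclic graph, the edges rise from tail to head and do not cross. In the associated extension problem, a connected subgraph $H$ of a graph $G$ has already been drawn, and the task is to add the rest of $G$. Chekan, Ganian and Korchemna (GD 2026) solved this problem in time $k^{\mathcal O(k^3)}n^{\mathcal O(1)}$, where $k$ is the vertex+edge deletion distance from $G$ to $H$.

We give a much shorter proof of their theorem, which also lowers the running time to $k^{\mathcal O(k)}n^{\mathcal O(1)}$. The missing edges that cross a horizontal segment are classified using $\mathcal O(k)$ marks on a single path of $H$, and the one substantial redrawing step follows by counting angles. The resulting dynamic program has one transition rule and treats all faces together, including the outer face.

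**Generative AI Declaration.** This manuscript, including its proofs, was produced by an AI system.

## 1 Introduction

Upward planarity is the standard counterpart of planarity for directed graphs: a drawing must be free of crossings, and every edge must point upward. Deciding whether such a drawing exists is NP-hard [10]. The problem becomes polynomial-time solvable once a planar embedding is prescribed [2], and it is fixed-parameter tractable in the number of sources [3].

In a *drawing extension problem*, part of the drawing is given and must be kept. Planar drawings can be extended in linear time [1]. The upward version, first studied by Da Lozzo, Di Battista and Frati [5], is NP-complete. It is therefore natural to ask for algorithms that are efficient when little remains to be drawn.

**Problem Statement and Related Work.** We consider the following problem.

> **Upward Planar Drawing Extension (UPE)**
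>
> **Input:** A connected acyclic digraph $G$ and an upward planar polyline drawing $\Gamma(H)$ of a connected subgraph $H$ of $G$.
>
> **Parameter:** $k=|V(G)\setminus V(H)|+|E(G[V(H)])\setminus E(H)|$.
>
> **Question:** Is $\Gamma(H)$ the restriction of some upward planar drawing of $G$?

The parameter is the *vertex+edge deletion distance*, which originates in work on 1-planar extension [9]. It does not bound the number of missing edges, since a missing vertex may have arbitrarily large degree. Chekan, Ganian and Korchemna [4] proved that UPE can nevertheless be solved in time $k^{\mathcal O(k^3)}n^{\mathcal O(1)}$. We know of no other proof that UPE is fixed-parameter tractable.

**Contribution and Overview.** We reprove the theorem of [4] with running time $k^{\mathcal O(k)}n^{\mathcal O(1)}$ (Theorem 13). Like theirs, our algorithm is deterministic and outputs an extension if there is one.

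The overall strategy comes from [4]. One cuts the faces into *strips* along horizontal *gates*, describes the edges crossing a gate by a short *gate word*, and allows edges to be drawn several times so that a whole *bundle* of them crosses a gate together. We use none of the lemmas of [4]. Apart from basic facts about planar graphs, we rely on two classical results: the angle characterization of upward planar embeddings [2, 8] and the length bound for Davenport–Schinzel sequences of order two [7]. The simplifications are as follows.

**One Forest for All Faces (Sections 3 and 4).** We regard the two unbounded rays of a horizontal line as a single gate. The strips of the whole plane then form a forest. This removes both the assignment of missing vertices to faces and the separate Turing reduction for the outer face.

**Bundles from One Path (Section 5).** The main difficulty is that a missing edge can reach a cut-vertex of $H$ from several directions. Hence the positions of the missing vertices do not determine which edges cross a gate. In [4], this is resolved through a classification into internal, external, enclosed, attached and interesting vertices, with separate bundles on the two sides of a gate. We instead join the ends of the gate by a path in a spanning tree of $H$, project $H$ onto this path, and mark the first and last neighbor of each missing vertex. This yields $\mathcal O(k)$ bundles, to all of which the same lemma applies. An angle count replaces the strip-by-strip redrawing procedure of [4].

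**One Transition Rule (Section 6).** A record has to satisfy two conservation conditions, one for words and one for sets of edges. We build a drawing only once, after all records have been chosen. Thus we need neither partial solutions nor a case distinction by the shape of a strip, and we never compare the bundles of different gates.

## 2 Preliminaries

Input graphs are simple, connectivity means weak connectivity, and $uv$ is the edge with tail $u$ and head $v$. Edges are drawn as polylines, which we call *curves*. A curve is *upward* if its height, that is, its $y$-coordinate, strictly increases. As in [4], $n$ is the size of $G$ plus the number of vertices and bends of $\Gamma(H)$, and the encoding length of coordinates is disregarded.

The vertices and edges of $H$ are *pre-drawn*, and the others are *missing*. We write $V_M$ for the set of missing vertices and denote its elements by capital letters. A *solution* is an upward planar drawing of $G$ that extends $\Gamma(H)$.

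We use two elementary operations on drawings.

**Observation 1 (Stretching).** *Cut an upward planar drawing by finitely many horizontal lines, including those through its vertices and bends. Move the lines without changing their order, move the points of the drawing along each line without changing their order, and redraw the pieces between consecutive lines as straight segments. The result is upward planar and has the same left-to-right order of edges at every vertex.*

*Proof.* Whether two segments between consecutive lines cross depends only on the order of their ends. ∎

**Observation 2 (Branching).** *Let $\alpha$ be a curve with tail $A$ in an upward planar drawing. Let $\beta$ be an upward curve from an interior point of $\alpha$ to a vertex $v$ that meets the drawing only in its ends. Then an upward curve from $A$ to $v$ can be added without crossings. It can be kept arbitrarily close to $\alpha\cup\beta$ and equal to $\beta$ near $v$.*

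*Proof.* Follow $\alpha$ closely, on the side on which $\beta$ leaves it, and then follow $\beta$. ∎

**Angles.** A planar embedding specifies the cyclic order of the edges at each vertex and the outer face. An *angle* is a pair of consecutive edges at a vertex. A vertex of degree one has one angle, formed by its edge with itself. An angle is *flat* if one of its edges enters the vertex and the other leaves it. We use the following characterization in the form stated in [6, Theorem 1].

**Fact 3 ([2, 8]).** *A connected acyclic digraph has an upward planar drawing with a given planar embedding if and only if no vertex has more than two flat angles and the angles can be labeled with $-1,0,1$ so that*

1. *exactly the flat angles receive $0$;*
2. *the labels at each vertex $v$ sum to $2-\deg(v)$;*
3. *the labels sum to $-2$ in each inner face and to $2$ in the outer face.*

## 3 Initial Setup

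We prepare the instance in three polynomial-time steps, none of which increases $k$.

**Step 1.** We reject if $G$ is not planar. If $H$ is empty, we pre-draw one vertex anywhere. We turn each bend of $\Gamma(H)$ into a pre-drawn vertex, and we subdivide each missing edge with two pre-drawn ends by a missing vertex. Now $\Gamma(H)$ is straight-line, $H$ is an induced subgraph, and $k=|V_M|$. We may assume $k\ge1$.

**Step 2.** We attach a vertical pre-drawn pendant edge below every source of $H$ and above every sink of $H$, directed upward. The new edges have pairwise distinct lengths. They are short enough to create no crossings, and shorter than a third of every positive height difference between old vertices. Afterwards, the sources and sinks of $H$ have pairwise distinct heights. (Equal heights are also eliminated by a modification of the instance in [5].)

**Observation 4.** *Step 2 produces an equivalent instance.*

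*Proof.* Deleting the new edges from a solution of the new instance gives a solution of the old one. Conversely, take a solution of the old instance. Add each new edge as an upward segment in an unused direction, with vertical extent $\varepsilon$ times its prescribed length. For small $\varepsilon>0$, this creates no crossings. The vertices of the enlarged graph $H$ now have the prescribed vertical order, and its edges have the prescribed left-to-right orders. Stretching therefore moves the new edges to their prescribed positions while keeping the old drawing of $H$. ∎

**Step 3.** We draw a horizontal line through every vertex of $H$. We add $k$ further lines between any two consecutive ones, $k$ above the highest and $k$ below the lowest. All these lines are called *levels*, and the open regions into which they cut the plane are called *slabs*. Finally, we subdivide the edges of $H$ wherever they cross a level. This creates no sources or sinks.

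**Legs and Types.** A *leg* is a missing edge with a pre-drawn end. The *type* of a missing edge is obtained by replacing its pre-drawn end, if it has one, by the symbol $*$. Thus $Av$, $vA$ and $AB$ have types $A{*}$, ${*}A$ and $AB$, respectively. Since $G$ is planar, there are at most $2k+3k=5k$ types.

A *multi-solution* is defined like a solution, except that each leg may be represented by several non-crossing curves. Deleting the extra curves turns it into a solution. When we speak of the curves of a multi-solution, we mean those representing missing edges.

All definitions below are symmetric under turning the plane upside down and reversing all edges. We use this to treat only one of the types $A{*}$ and ${*}A$.

## 4 Gates, Strips and Forests

Removing $\Gamma(H)$ splits each level into open *intervals* and each slab into open convex *cells*. Every bounded interval is a *gate*. The union of the unbounded intervals of a level, which is a pair of rays or the whole line, is one more gate. Likewise, every bounded cell is a *strip*, and the union of the unbounded cells of a slab is one more strip.

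Each gate borders one strip below it and one above it. The *strip graph* has the strips as nodes and the gates as edges. Its size is polynomial in $n$.

**The Two Sides of a Gate.** Fix a spanning tree $T$ of $H$. If the level of a gate $g$ meets $\Gamma(H)$, then $g$ has two ends in $V(H)$, possibly equal. We let $P_g$ be the path of $T$ between them. If $g$ is a whole line, $P_g$ is empty.

Let $C_g=P_g\cup g$, where an unbounded gate is closed up through the point at infinity. Then $C_g$ is a simple closed curve on the sphere.

Every strip, and every gate other than $g$, avoids $C_g$ and lies on one side of it. This is clear if the strip or gate is connected. Otherwise, its two unbounded parts can be joined by an arc of a large circle that avoids $C_g$. The strips directly below and above $g$ lie on different sides, which we call the *lower side* and the *upper side* of $g$. These names refer only to the situation near $g$.

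**Proposition 5.** *The strip graph is a forest. Each strip has $\mathcal O(1)$ gates and $\mathcal O(1)$ vertices of $H$ on its boundary.*

*Proof.* A walk in the strip graph changes between the sides of $g$ exactly when it uses the edge $g$. Hence $g$ lies on no cycle.

A vertex in the interior of the top boundary of a cell is a source of $H$, since an incoming edge would split the cell. By Step 2, there is at most one such vertex. The top boundary therefore consists of at most two intervals and three vertices. The same holds for the bottom boundary, and a strip has at most two cells. ∎

## 5 Dynamic Programming Setup

We now bound two kinds of information about a gate: the order of the types that cross it, and the set of legs that cross it.

### 5.1 Gate Words

We consider words whose letters are types. To *reduce* a word is to replace each maximal run of equal letters by one letter. We write $\omega\equiv\omega'$ if the two words have the same reduction. A word is *short* if it has at most $10k$ letters.

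Consider a multi-solution and a horizontal segment, ray or line $h$ that avoids $\Gamma(H)$ and the missing vertices. The *word of $h$* is obtained by listing the types of the curves crossing $h$ from left to right and reducing. The next lemma sharpens the corresponding argument in [4].

**Lemma 6.** *The word of $h$ is short.*

*Proof.* A reduced word over $m$ letters with no subsequence $\sigma\tau\sigma\tau$, where $\sigma\ne\tau$, has length at most $2m-1$ [7]. It thus suffices to exclude four curves that cross $h$ with types $\sigma,\tau,\sigma,\tau$ in this order.

Only types of legs can occur twice, so by symmetry let $\sigma=A{*}$. The two $\sigma$-curves and the part of $h$ between them bound a region $\Delta$ below $h$. The boundary of $\Delta$ avoids $\Gamma(H)$, and the heads of the two curves lie outside $\Delta$. As $H$ is connected, $\Delta$ contains no pre-drawn vertex.

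The first $\tau$-curve has its tail in $\Delta$. Hence $\tau=B{*}$ for a missing vertex $B\neq A$ in the interior of $\Delta$. The second $\tau$-curve also starts at $B$, so it too crosses $h$ between the two $\sigma$-curves. This is a contradiction. ∎

### 5.2 Bundles

Fix a gate $g$ with $P_g$ non-empty. For $v\in V(H)$, let $\pi(v)$ be the vertex of $P_g$ closest to $v$ in $T$. We *mark* at most $2k+4$ vertices of $P_g$:

- its two ends;
- the images under $\pi$ of one lowest and one highest vertex of $\Gamma(H)$;
- for each missing vertex $B$ with a pre-drawn neighbor, the first and the last vertex of $\pi(N(B)\cap V(H))$ along $P_g$.

We partition $V(H)$ into *zones*. Each marked vertex is a zone, and so is each maximal unmarked subpath of $P_g$. The vertices outside $P_g$ form two more zones, one for each side of $g$. If $P_g$ is empty, we use only these last two zones.

A leg $Av$ *can use* an interval $h$ of $g$ if some upward curve from $h$ to $v$ meets $\Gamma(H)$ only in $v$. For a leg $vA$, we require such a curve from $v$ to $h$.

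**Definition 7.** Two legs belong to the same *$g$-bundle* if they have the same type, their pre-drawn ends lie in the same zone, and they can use the same intervals of $g$.

**Lemma 8.** *There are $\mathcal O(k)$ $g$-bundles, and they can be computed in polynomial time.*

*Proof.* The zones on $P_g$ are $\mathcal O(k)$ disjoint paths. Contracting each of them and deleting all other pre-drawn vertices leaves a planar graph on $\mathcal O(k)$ vertices. So only $\mathcal O(k)$ pairs of a missing vertex and a zone on $P_g$ are joined by a leg. The other two zones contribute at most $2k$ pairs. Each pair gives at most eight bundles, since a leg has two possible directions and $g$ has at most two intervals.

Cells are convex. Hence $Av$ can use $h$ exactly if an ascending sequence of adjacent intervals and cells leads from $h$ to a cell with $v$ on its top boundary. This is decided by a graph search. The zones are read off from $T$ and $C_g$. ∎

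We will show that if one leg of a bundle crosses $g$, then the others can be drawn across $g$ as well. The desired route may be blocked by parts of the drawing that stick out across it into a dead end. The following lemma flattens these parts so that we can pass behind them.

**Lemma 9.** *Let $F$ be the bounded open region enclosed by a simple polygon $J$. Let $\beta\subset J$ be an upward curve from $z$ to $v$, and let $\beta'$ be an upward curve from $z$ to $v$ whose interior lies in $F$. Let $K$ be a connected graph with an upward planar drawing in $F\cup\beta$, in which $\beta$ is a directed path and $z$ and $v$ have degree one. Then $K$ has an upward planar drawing in which this path, with its vertices, is unchanged and everything else lies strictly between $\beta$ and $\beta'$.*

*Proof.* After subdividing edges, we may assume that $K$ is simple and that $z$ and $v$ are not adjacent. Say that $F$ lies to the left of $\beta$. Label the angles of $K$ as in Fact 3.

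The exterior of $J$ belongs to the outer face of $K$. The boundary of that face therefore consists of the right side of $\beta$ and a walk $R$ from $v$ back to $z$. The angles along the right side of $\beta$ are flat, and the angles at $z$ and $v$ have label $1$. Since the labels of the outer face sum to $2$, the remaining labels along $R$ sum to $0$.

Add an edge $zv$ to the embedding so that it bounds an inner face together with $R$, and the outer face together with $\beta$. The graph stays acyclic and gains no flat angles. At both $z$ and $v$, label the inner angle $-1$ and the outer angle $1$. The two new faces have sums $-2$ and $2$, so all conditions of Fact 3 hold.

Hence $K+zv$ has an upward planar drawing whose outer face is bounded by the path $\beta$ and the edge $zv$. Mirror this drawing, if necessary, so that $zv$ is on the left. Stretch it so that the path and its vertices return to their old positions and $zv$ becomes $\beta'$. Finally, delete $zv$. ∎

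We can now prove the central lemma. The extremal choice and the separating cycle in its proof adapt ideas that [4] uses for clean solutions and for enclosed vertices, respectively.

**Lemma 10.** *Every YES-instance has a multi-solution in which*

1. *the missing vertices lie in pairwise distinct slabs, and*
2. *for every gate $g$, the legs that have a curve crossing $g$ form a union of $g$-bundles.*

*Proof.* The edges of $H$ divide a small disk around each pre-drawn vertex into *corners*. Choose a multi-solution $S$ that maximizes the number of pairs $(e,\kappa)$ such that some curve of the leg $e$ meets its pre-drawn end through the corner $\kappa$.

After a small perturbation, the missing vertices have distinct heights and avoid all levels. Step 3 created $k+1$ slabs between any two consecutive heights of the earlier vertices, as well as above and below all of them. By stretching, we can therefore move the missing vertices into distinct slabs without changing $\Gamma(H)$ or the corners used. This gives the first property.

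Suppose that the second property fails at $g$. By symmetry, some $g$-bundle contains legs $Au$ and $Av$ such that a curve $\alpha$ of $Au$ crosses an interval $h$ of $g$, while no curve of $Av$ crosses $g$. We will draw $Av$ through an additional corner, contradicting the choice of $S$.

A curve of $S$ cannot cross $P_g$, and it crosses $g$ at most once, from the lower side to the upper side. So $A$ lies on the lower side, $\alpha$ reaches $u$ from the upper side, and all curves of $Av$ reach $v$ from the lower side. As $u$ and $v$ are distinct vertices of one zone, this zone must be an unmarked subpath of $P_g$.

Let $Q$ be the subpath of $P_g$ between $u$ and $v$, and let $W=\pi^{-1}(Q)$. The set $W$ induces a subtree of $T$. Moreover, $T-W$ consists of two trees $T_1$ and $T_2$, each containing one end of $g$.

**Claim 10.1.** *No missing vertex other than $A$ has a neighbor in $W$.*

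*Proof of the Claim.* The curve $\alpha$, the path $Q$ and a curve of $Av$ form a simple closed curve $Z$. The gate $g$ crosses $Z$ exactly once, so $Z$ separates the ends of $g$. Hence it separates $T_1$ from $T_2$.

Suppose that $B\ne A$ has a neighbor in $W$. Since $Q$ contains no marks, the two marks placed for $B$ lie before and after $Q$ on $P_g$. So $B$ has neighbors in both $T_1$ and $T_2$, and one of the two corresponding edges must cross $Z$. This is impossible. ◁

Next, we choose a route to $v$. Since $Au$ can use $h$, so can $Av$. Take an upward curve $\beta_0$ from $h$ to $v$ that meets $\Gamma(H)$ only in $v$. The cell above $h$ is convex, so we may let $\beta_0$ begin with a short piece of $\alpha$. The interior of $\beta_0$ lies on the upper side of $g$.

Let $z$ be the highest point of $\beta_0$ that lies on a curve of $S$ which crosses $g$ and has an end in $W$. Since $\alpha$ is such a curve, $z$ exists and is strictly higher than $g$. By Claim 10.1, every such curve starts at $A$, and by assumption none ends at $v$. Thus $z$ is an interior point of a curve $\alpha'$ from $A$ to some $u'\in W\setminus\{v\}$.

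Let $\beta$ be the part of $\beta_0$ from $z$ to $v$. Together with the part of $\alpha'$ from $z$ to $u'$ and the path of $T$ from $u'$ to $v$, it forms a simple polygon $J$. Let $F$ be the bounded open region enclosed by $J$.

**Claim 10.2.** *The curve $\alpha'$ avoids $F$, and no curve of $S$ that meets $F$ has a pre-drawn end in $F\cup J$.*

*Proof of the Claim.* Consider the union of $T_1$, $T_2$, $g$ and the part of $\alpha'$ strictly below $z$. This set is connected on the sphere and avoids $J$. It contains a lowest vertex of $\Gamma(H)$, because the image of one such vertex under $\pi$ is marked. No point of $J$ is lower than that vertex, so the whole set lies outside $J$. In particular, $\alpha'$ avoids $F$, the vertex $A$ lies outside $J$, and all pre-drawn vertices in $F\cup J$ belong to $W$.

Suppose that a curve $\delta$ meets $F$ and has a pre-drawn end in $F\cup J$. This end is in $W$, so the other end is $A$ by Claim 10.1. Hence $\delta$ crosses $J$. It can cross neither $\alpha'$ nor $T$, so it contains an interior point of $\beta$. That point is on the upper side of $g$ and $A$ is on the lower side, so $\delta$ crosses $g$. This contradicts the choice of $z$. ◁

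Let $K$ consist of $\beta$ and of all missing vertices and pieces of curves of $S$ that lie in $F$. We put vertices at $z$, at $v$, and wherever such a piece ends on $\beta$. By Claim 10.2, every piece ends only at missing vertices or at interior points of $\beta$. So $z$ and $v$ have degree one in $K$.

The graph $K$ is also connected. Indeed, since $G$ is connected, from any piece we can walk along curves of $S$ to a pre-drawn vertex. By Claim 10.2, this walk meets $\beta$ first.

Choose an upward curve $\beta'$ from $z$ to $v$ through $F$, so close to $\beta$ that the closed region between them meets $\Gamma(H)$ only in $v$. Redraw $K$ by Lemma 9. Every curve of $S$ is still a concatenation of upward pieces, so the result is a multi-solution. By Claim 10.2, every leg still uses the same corners.

Now $\beta'$ meets the drawing only in its ends. Applying Observation 2 to $\alpha'$ and $\beta'$ adds a curve of $Av$ that reaches $v$ from the upper side of $g$. Since $v$ is not an end of $g$, each corner at $v$ lies on one side of $g$. The new curve therefore uses a corner that $Av$ did not use before, which contradicts the choice of $S$. ∎

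## 6 The Dynamic Programming Algorithm

A record describes what enters a strip at the bottom and what leaves it at the top.

**Definition 11.** A *record* of a strip $s$ consists of:

- a set $X\subseteq V_M$ with $|X|\le1$ and, if $X=\{A\}$, a cell of $s$ that *hosts* $A$;
- for each gate $g$ of $s$, a union $E_g$ of $g$-bundles, and a short word for each interval of $g$;
- for each cell of $s$ and each vertex $v$ on its top (bottom) boundary, a short word whose letters are types of legs with head (tail) $v$. Each letter identifies one leg at $v$, which we call *attached at the top (bottom)* of $s$;
- for each cell of $s$, four short words $\omega_\ell,\omega_{\rm in},\omega_{\rm out},\omega_r$. If the cell hosts $A$, the letters occurring in $\omega_{\rm in}$ and $\omega_{\rm out}$ are exactly the types of the edges entering and leaving $A$, respectively. Otherwise, these two words are empty.

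For a cell, let $\omega_{\rm top}$ be the left-to-right concatenation of the words of the intervals and vertices on its top boundary. Let $E_{\rm top}$ consist of the legs attached at the top of $s$ and the legs in $E_g$ for the gates $g$ at the top of $s$. Define $\omega_{\rm bot}$ and $E_{\rm bot}$ in the same way. Where there is no top or bottom boundary, these objects are empty. Let $\mathrm{in}(X)$ and $\mathrm{out}(X)$ be the sets of legs with head and tail in $X$, respectively. We require:

**(R1)** In each cell, $\omega_{\rm bot}\equiv\omega_\ell\,\omega_{\rm in}\,\omega_r$ and $\omega_{\rm top}\equiv\omega_\ell\,\omega_{\rm out}\,\omega_r$.

**(R2)** $E_{\rm bot}\cup\mathrm{out}(X)=E_{\rm top}\cup\mathrm{in}(X)$.

A choice of one record per strip is *consistent* if the two records at each gate assign it the same set and the same words, and each missing vertex is hosted exactly once.

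**Lemma 12.** *The instance has a solution if and only if there is a consistent choice of records. From such a choice, a solution can be constructed in polynomial time.*

*Proof.* Suppose that there is a solution, and take the multi-solution of Lemma 10. Let each cell host the missing vertex it contains, if any. Let $E_g$ be the set of legs with a curve crossing $g$, and give each interval its word. For a vertex $v$ on the boundary of a cell, take the word of a horizontal segment in that cell, close to $v$, that crosses exactly the curves meeting $v$ from within the cell.

In a cell hosting $A$, let $\omega_\ell$ and $\omega_r$ be the words of the parts of the horizontal cross-section to the left and right of $A$. Let $\omega_{\rm in}$ and $\omega_{\rm out}$ be the words of segments just below and above $A$ that cross exactly its incoming and outgoing curves. In any other cell, let $\omega_\ell$ be the word of a cross-section and let the other three words be empty.

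All these words are short by Lemma 6. Condition (R1) holds because curves do not cross. Condition (R2) holds because both sides equal the set of legs with a curve meeting the strip. The choice is clearly consistent.

For the converse, consider a consistent choice. We draw a network of segments, each carrying a type, and then find every missing edge in it.

*Drawing the network.* To *lay out* a word on a horizontal interval means to choose one point per letter, in left-to-right order. We call these points *tokens*. Lay out the word of every interval of every gate, and put the tokens of each vertex word at that vertex.

In each cell, lay out $\omega_\ell\omega_{\rm in}\omega_r$ on one cross-section and $\omega_\ell\omega_{\rm out}\omega_r$ on a higher one. Join the two copies of each token of $\omega_\ell$ and $\omega_r$ by a segment. If the cell hosts $A$, place $A$ between the two cross-sections, to the right of the segments of $\omega_\ell$ and to the left of those of $\omega_r$. Join $A$ to the tokens of $\omega_{\rm in}$ and $\omega_{\rm out}$.

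By (R1), the maximal runs of equal letters on the bottom boundary correspond, in order, to those on the lower cross-section. Join every token of a run to every token of the corresponding run. Do the same between the upper cross-section and the top boundary. Each segment receives the type of its tokens. Cells are convex and corresponding runs appear in the same order, so a segment meets $\Gamma(H)$ and segments of other types only at vertices of $G$.

*Finding the edges.* Every token that is not at a pre-drawn vertex has segments of its type both above and below it. A segment whose lower (upper) end is a vertex of $G$ has the type of an edge leaving (entering) that vertex. Consequently, if we start on a segment of type $A{*}$ and descend along segments of that type, the first vertex of $G$ we reach is $A$. Likewise, ascending along segments of type ${*}B$ or $AB$ leads to $B$.

For an edge $AB$, a segment of type $AB$ leaves $A$. Ascending from it gives an upward curve from $A$ to $B$.

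Now consider a leg $Av$. It belongs to no set $\mathrm{in}(X)$. By (R2), it lies in $E_{\rm top}$ of the strip hosting $A$. If it is not attached at the top of that strip, then it lies in $E_g$ for a gate $g$ at the top. It thus lies in $E_{\rm bot}$ of the strip above $g$, and by (R2) in $E_{\rm top}$ of that strip. As there are finitely many slabs, repeating this argument leads to a strip at whose top $Av$ is attached. There, a segment of type $A{*}$ enters $v$, and descending from it gives an upward curve from $A$ to $v$. Legs $vA$ are symmetric.

*Separating the curves.* Apart from common ends, the chosen curves can meet only if they belong to legs of the same type. Insert the curves of type $A{*}$ one at a time. If the current curve meets an earlier one in a point other than $A$, keep only its part above the highest such point and reconnect that part to $A$ by Observation 2. We keep the new curves close enough to the segments of type $A{*}$ that they avoid all other types. Treating the types ${*}A$ symmetrically yields a solution. All steps take polynomial time. ∎

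It remains to find a consistent choice of records.

**Theorem 13.** *UPE can be solved deterministically in time $k^{\mathcal O(k)}n^{\mathcal O(1)}$, where $k$ is the vertex+edge deletion distance. For a YES-instance, an extension can be computed within the same time bound.*

*Proof.* Apply the steps of Section 3, and compute the strip graph and all bundles. By Proposition 5, a record contains $\mathcal O(1)$ short words and $\mathcal O(1)$ unions of bundles. There are at most $(5k+1)^{10k}$ short words, and by Lemma 8 there are $2^{\mathcal O(k)}$ unions of bundles per gate. Each strip therefore has $k^{\mathcal O(k)}$ records, and we can list them in time $k^{\mathcal O(k)}n^{\mathcal O(1)}$.

Root each tree of the strip graph and link the roots into a path by dummy edges, which impose no condition. This gives a single tree of bounded degree, which we root at one end of that path.

For each strip $s$, we compute a table of pairs $(R,Y)$, where $R$ is a record of $s$ and $Y\subseteq V_M$. A pair belongs to the table if $R$ extends to a choice of records for the subtree of $s$ that agree on shared gates and host exactly the vertices of $Y$, each once. A table has at most $2^k\cdot k^{\mathcal O(k)}$ entries.

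To compute the table of $s$, try every record $R$ of $s$ together with every selection of one entry from each child's table. Check that the selected records agree with $R$ on shared gates, and that the selected sets and the set $X$ of $R$ are pairwise disjoint. If so, store $R$ with the union of these sets. Since $s$ has $\mathcal O(1)$ children, this takes time $k^{\mathcal O(k)}n^{\mathcal O(1)}$.

By Lemma 12, the instance has a solution if and only if the table of the root contains a pair $(R,V_M)$. In that case, backtracking gives a consistent choice of records, and Lemma 12 turns it into a solution. Undoing the steps of Section 3 gives an extension of the original drawing. ∎

## 7 Concluding Remarks

Only $2^{\mathcal O(k)}$ sets of legs have to be considered at a gate, so the superexponential part of our running time comes entirely from the gate words. It would be interesting to know whether UPE can be solved in time $2^{\mathcal O(k)}n^{\mathcal O(1)}$.

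We do not settle the question from [4] of whether the problem remains fixed-parameter tractable for disconnected $H$. Our proof uses the connectivity of $H$ for the path $P_g$, which underlies both the forest structure and the bundles, and for the bound on gate words.
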